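\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\idealb}{\mathfrak{b}}
\newcommand{\idealp}{\mathfrak{p}}
\newcommand{\idealq}{\mathfrak{q}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Spec}{\operatorname{Spec}}
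\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[A Katz--Gabber Theorem for Surfaces]
      {Wild Quotient Singularities and a Katz--Gabber Theorem for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Harbater, Katz and Gabber from curves to surfaces.
In characteristic $p$, every action of a finite group on a normal surface germ that is
free outside the origin comes from a projective surface on which all other stabilizers
have order prime to $p$. For a $p$-group acting in this way on $k[[u,v]]$, the quotient
singularity is therefore the only singularity on the quotient of some smooth surface of general type.
This yields a formula for its geometric genus.
In higher dimensions, we prove the extension theorem up to a purely inseparable covering of the germ.
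\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One of the basic tools for wild ramification on algebraic curves is the theorem
of Harbater \cite{Harbater 1980} and Katz--Gabber \cite{Katz 1986}: Over an algebraically closed
field $k$ of characteristic $p>0$, every faithful action of a finite group $G$ on $k[[t]]$ is
the germ of an action on a smooth projective curve whose other stabilizers all have
order prime to $p$. If $G$ is a $p$-group, the action thus has one fixed point and is free elsewhere,
the first examples being Artin--Schreier curves.
The theorem turns local questions into global ones. It gives a cohomological construction of the
Swan representation \cite{Katz 1986}, and is used throughout the study of the local lifting problem
\cite{CGH 2011} and of finite groups of power series \cite{BCPS 2017}.

The present paper grew out of a computation of Ito and Schr\"oer \cite{Ito; Schroeer 2012} in dimension two.
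They let $G=\FF_q$ act diagonally on a product of two Artin--Schreier curves. The quotient has
a single singular point, which is a \emph{wild quotient singularity}. Because there is no other ramification,
local and global invariants determine each other, and in this way they found the geometric genus
of the singularity for $q=p$.
Products of curves were also studied in \cite{Ito; Schroeer 2015}, \cite{Lorenzini 2018} and \cite{Mitsui 2021}.
The local actions arising from them are very special, however. Already for involutions on $k[[u,v]]$ in characteristic two,
Artin's classification \cite{Artin 1975} involves an arbitrary system of parameters.
Further classes of actions, again given by power series, are due to Peskin \cite{Peskin 1983} and
to Lorenzini and Schr\"oer \cite{Lorenzini; Schroeer 2020}, and no classification is known in general.

We shall see that the global situation found by Ito and Schr\"oer can be arranged for \emph{every} local action.
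Neither the group nor the singularity of the germ has to be restricted:

\begin{maintheorem}
Let $A$ be a complete normal local noetherian $k$-algebra of dimension two with residue field $k$,
and let $G$ be a finite group acting on $A$, freely outside the closed point.
Then there is a normal projective surface $X$ with a $G$-action and a fixed point $x\in X$ such that
$\O_{X,x}^\wedge$ is equivariantly isomorphic to $A$, the complement $X\smallsetminus\{x\}$ is smooth,
and all stabilizers on this complement have order prime to $p$.
\end{maintheorem}

To our knowledge, no such general statement was available beyond dimension one.
In arbitrary dimension, we prove for isolated singularities that a normal projective variety with the same property of the stabilizers
exists after replacing $A$ by a finite purely inseparable extension (Theorem \ref{arbitrary dimension}).
Such an extension does not change the local fundamental group, or the local covering defined by the action.
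We do not know whether it can be avoided in dimension $\geq 3$.
In contrast to the case of curves, the quotient $X/G$ is not prescribed, and there is no uniqueness.

If $G$ is a $p$-group and $A=k[[u,v]]$, it follows that $A^G$ is the only singularity on $X/G$, for some
smooth surface $X$ of general type. Noether's Formula then gives a purely local identity
$$
12p_g+K^2+r=\frac{1}{|G|}\Big(12\lambda-\sum_{\sigma\neq 1}i(\sigma)\Big).
$$
Here $p_g$ is the geometric genus of the singularity, and $K$ and $r$ are the canonical cycle and the number of exceptional
curves on a resolution. The right hand side does not involve any resolution: $i(\sigma)$ is the length of the fixed scheme
of $\sigma$, and $\lambda$ is a sum of colengths of explicit ideals in $A^G$.
For involutions the identity becomes $12p_g+K^2+r=i(\sigma)$, which has the shape of Laufer's
formula for the Milnor number \cite{Laufer 1977}.
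The numbers $i(\sigma)$ also define Serre's Artin character. The corresponding representation was constructed by
Kato, Saito and Saito \cite{KSS 1988} for surfaces and by Abe \cite{Abe 2024} in all dimensions.
For $p$-groups on surfaces, it now appears in the cohomology of $X$, as it does for curves.

Let us explain where the difficulty lies. For $G=\ZZ/p\ZZ$, the obstruction against extending a local covering over a given
projective variety $Y$ lies in $H^2(Y,\ZZ/p\ZZ)$. This group vanishes for curves but not for surfaces, so the
variety has to be changed. We start with an arbitrary algebraization and remove the unwanted wild
fixed points by finite coverings $Y'\ra Y$. Near these points, the covering absorbs the wild ramification.
Near the given singularity, it is a small perturbation of the Frobenius map. It is thus totally ramified there,
and reproduces the germ together with its action. The two requirements are compatible only if certain curves
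through the singularity avoid the unwanted points, and we achieve this by changing the algebraization of the action.
Several ingredients are classical. Absorbing ramification by approximating polynomials is the method of
Krasner's Lemma. Perturbing inseparable equations into separable ones goes back to Abhyankar \cite{Abhyankar 1957},
see also \cite{Kedlaya 2005}. The rigidity of germs is an equivariant form of Tougeron's Implicit Function
Theorem \cite{Tougeron 1968}, and along the curves we use the argument of Katz.

\medskip
Here is an outline: Section \ref{Germs and models} introduces models and collects two approximation lemmas.
In Section \ref{Perturbation of coordinates} we show that small perturbations of invariant functions come
from equivariant automorphisms. Section \ref{Elimination of wild fixed points} contains the procedure
for removing wild fixed points, and the result in arbitrary dimension.
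In Section \ref{Curves through the singularity} we construct algebraizations that are tame along prescribed curves,
and in Section \ref{The case of surfaces} we prove the theorem stated above.
The numerical consequences are drawn in Section \ref{Numerical invariants}.

\section{Germs and models}
\label{Germs and models}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $G$ is a finite group.
Varieties are integral, and stabilizers always refer to closed points.
By a \emph{germ} we mean a complete normal local noetherian $k$-algebra $A$ of dimension $n\geq 2$ with residue field $k$,
endowed with a $k$-linear $G$-action, such that the punctured spectrum is regular and the action on it is free.
The ring of invariants $R=A^G$ is then complete, normal and noetherian, and $A$ is finite over $R$.
The map between the punctured spectra is a $G$-torsor, so $R$ is regular outside the closed point.

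A \emph{model} is a normal projective variety $X$ with a $G$-action and a fixed point $x\in X$
for which $\O_{X,x}^\wedge$ is a germ. We also say that $X$ is a model of this germ.
We always write
$$
Y=X/G\quadand \O=\O_{Y,y},
$$
where $y$ is the image of $x$, and let $\maxid\subset\O$ be the maximal ideal.
For a model called $X'$ or $X_0$ we use $x',Y',y'$ or $x_0,Y_0,y_0$ accordingly.
Over a punctured Zariski neighborhood of $y$, the variety $Y$ is smooth and $X\ra Y$ is \'etale.

\begin{proposition}
\label{existence models}
Every germ has a model.
\end{proposition}

\proof
Isolated singularities are algebraizable (\cite{Artin 1969}, Theorem 3.8), so $R=\O_{Y,y}^\wedge$ for a
closed point $y$ on some normal variety $Y$.
The punctured spectra of the henselization of $\O_{Y,y}$ and of its completion have the same finite \'etale coverings
(\cite{Elkik 1973}, Th\'eor\`eme 5). After passing to an \'etale neighborhood of $y$, the torsor defined by $A$
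therefore comes from a $G$-torsor over $Y\smallsetminus\{y\}$.
Choose a normal projective compactification of an affine neighborhood of $y$, call it again $Y$, and let $X$ be its normalization in the torsor.
The scheme $X\times_Y\Spec(R)$ is normal by excellence, and coincides with $\Spec(A)$ outside the closed fiber.
So the two schemes are equal. In particular, only one point of $X$ lies over $y$, and $X$ is irreducible.
\qed

\medskip
The same argument shows that one obtains another model of $A$ from any \'etale neighborhood of $y\in Y$.

Given a model, consider the points of $X\smallsetminus\{x\}$ that lie on the fixed scheme of some element of order $p$.
They form a closed subset of $X$, because $x$ is an isolated point of each such fixed scheme.
Its image
$$
W(X)\subset Y
$$
is a closed subset not containing $y$, which we call the \emph{wild locus}. Our task is to make it empty.
If $X'\ra X$ is an equivariant morphism of models such that $x'$ is the only point over $x$, then $W(X')$ maps into $W(X)$.

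We shall construct coverings by prescribing their equations at several points. This relies on the following two facts.

\begin{lemma}
\label{approximation}
Let $Z\subset Y\smallsetminus\{y\}$ be a nonempty finite set of closed points, with semilocal ring $\O_{Y,Z}$.
Let $\ideala\subset\O$ and $\idealb\subset\O_{Y,Z}$ be ideals. Suppose that the closure of $V(\ideala)$ in $Y$ is disjoint from $Z$,
and that the closure of $V(\idealb)$ does not contain $y$. Then the map
$$
\O_{Y,Z\cup\{y\}}\lra\O/\ideala\times\O_{Y,Z}/\idealb
$$
is surjective.
\end{lemma}

\proof
Write $\Lambda$ for the semilocal ring on the left. The ideals $\ideala\cap\Lambda$ and $\idealb\cap\Lambda$ define the two closures.
The only maximal ideal that can contain the first is the one of $y$, and those containing the second belong to $Z$.
Hence the two ideals are coprime, and their residue rings are $\O/\ideala$ and $\O_{Y,Z}/\idealb$.
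Now apply the Chinese Remainder Theorem.
\qed

\medskip
For a finite family $\theta=(\theta_\tau)_{\tau\in T}$ of ring elements, we put
$$
P_\theta(s)=\prod_{\tau}(s-\theta_\tau)\quadand\delta(\theta)=\prod_{\tau\neq\tau'}(\theta_\tau-\theta_{\tau'}).
$$
If a group acts on the ring and on $T$, we call $\theta$ \emph{equivariant} if $\sigma(\theta_\tau)=\theta_{\sigma\tau}$ for all $\sigma$ and $\tau$.
In this case, $P_\theta$ and $\delta(\theta)$ are invariant.

\begin{lemma}
\label{roots}
Let $B$ be a complete local domain, and $\theta$ be a family in $B$ with $\delta=\delta(\theta)\neq0$.
Let $P\in B[s]$ be monic of the same degree as $P_\theta$, with $P\equiv P_\theta$ modulo $\delta^2\maxid_B$.
Then $P=P_{\theta'}$ for a unique family with $\theta'_\tau\equiv\theta_\tau$ modulo $\delta\maxid_B$,
and $\delta(\theta')$ differs from $\delta$ by a unit.
If $\theta$ is equivariant and $P$ is invariant for some group action, then $\theta'$ is equivariant.
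\end{lemma}

\proof
The element $d=P_\theta'(\theta_\tau)$ divides $\delta$, and $P'(\theta_\tau)$ is a unit multiple of $d$.
So $\delta^{-2}P(\theta_\tau+\delta^2d^{-1}\eta)$ is a polynomial in $\eta$ over $B$, whose constant term lies in $\maxid_B$
and whose linear coefficient is a unit. By Hensel's Lemma, it has a root in $\maxid_B$.
This gives a root $\theta'_\tau\equiv\theta_\tau$ of $P$ modulo $\delta\maxid_B$.
For $\tau\neq\tau'$, the difference $\theta_\tau-\theta_{\tau'}$ divides $\delta$, so $\theta'_\tau-\theta'_{\tau'}$ is a unit multiple of it,
and does not lie in $\delta\maxid_B$.
Hence we have found all roots of $P$, and each is determined by its congruence. Equivariance follows from this uniqueness.
\qed

\section{Perturbation of coordinates}
\label{Perturbation of coordinates}

Let $X$ be a model of dimension $n$, with germ $A=\O_{X,x}^\wedge$ and $R=A^G$.
Given a nonzero $g\in\maxid$, we say that $t_1,\ldots,t_n\in\O$ are \emph{coordinates outside $g$} if the differentials
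$dt_1,\ldots,dt_n$ form a basis of $\Omega^1_{\O[1/g]/k}$. Then $k[t_1,\ldots,t_n]\ra\O_{X,x}[1/g]$ is formally \'etale.
In this section we show that sufficiently small changes of a coordinate are induced by automorphisms commuting with $G$.
The first step is a version of Eisenstein's theorem on the denominators of algebraic power series.

\begin{lemma}
\label{taylor}
Let $t_1,\ldots,t_n$ be coordinates outside $g$. Then there is an integer $c\geq1$ and an equivariant local homomorphism of $k$-algebras
$\alpha:A\ra A[[e]]$, congruent to the identity modulo the indeterminate $e$, with
$$
\alpha(t_1)=t_1+g^ce\quadand\alpha(t_i)=t_i\quad(i\geq2).
$$
\end{lemma}

\proof
Set $B=\O_{X,x}$. By formal \'etaleness, there is a unique homomorphism of $k$-algebras $\alpha:B[1/g]\ra B[1/g][[\epsilon]]$ that is the identity modulo $\epsilon$,
sends $t_1$ to $t_1+\epsilon$, and fixes the other $t_i$. It is equivariant by uniqueness.
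Write $B$ as a localization of a subalgebra $k[t_1,\ldots,t_n,\xi_1,\ldots,\xi_m]$, and put $\Delta_i=\alpha(\xi_i)-\xi_i$.

The module $\Omega^1_{B/k[t]}$ is annihilated by $g^a$ for some $a\geq1$. Hence there are $B$-linear combinations $F_1,\ldots,F_m$ of
the polynomial relations among the $t_i$ and $\xi_j$ whose matrix of derivatives $(\partial F_i/\partial\xi_j)$ at $(t,\xi)$ is $g^a$ times the unit matrix.
The relations also vanish at $(\alpha(t),\alpha(\xi))$, so Taylor expansion gives
$$
g^a\Delta_i=\epsilon\, U_i(\epsilon,\Delta)+V_i(\Delta),
$$
where $U_i,V_i$ are polynomials over $B$, and $V_i$ has only terms of degree $\geq2$.
Substitute $\epsilon=g^{2a}e$ and $\Delta_i=g^a\eta_i$, and divide by $g^{2a}$. This yields equations
$$
\eta_i=e\,\tilde{U}_i(e,\eta)+\tilde{V}_i(\eta)
$$
with polynomials over $B$ of the same kind. The series $\eta_i\in B[1/g][[e]]$ have no constant term, and
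induction on the exponent of $e$ shows that all their coefficients lie in $B$.
Thus $\alpha$ induces a local homomorphism $B\ra B[[e]]$. Its completion has the desired properties, with $c=2a$.
\qed

\begin{proposition}
\label{perturbation}
Let $t_1,\ldots,t_d\in\maxid$ with $1\leq d\leq n$, and let $I=(g_1,\ldots,g_m)$ be generated by nonzero elements of $\maxid$.
Suppose that for each $j$, the sequence $t_1,\ldots,t_d$ extends to coordinates outside $g_j$.
Then for $N\gg0$ and every $f\in I^N\O[s]$, there is an equivariant $k[[s]]$-automorphism of $A[[s]]$ with
$$
t_1\longmapsto t_1+f\quadand t_i\longmapsto t_i\quad(2\leq i\leq d).
$$
\end{proposition}

\proof
Apply Lemma \ref{taylor} to each $g_j$, with an indeterminate $e_j$, and let $h_j$ be the resulting power of $g_j$.
Extend the homomorphisms to endomorphisms of $A[[e_1,\ldots,e_m]]$ fixing all indeterminates, and let $\beta$ be their composition.
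It is equivariant, is the identity modulo the $e_j$, and fixes $t_2,\ldots,t_d$. Moreover,
$$
\beta(t_1)=t_1+\sum_jh_je_j+\sum_{i,j}Q_{ij}e_ie_j
$$
for certain $Q_{ij}\in R[[e_1,\ldots,e_m]]$. With the substitution $e_j=\sum_lh_l\eta_{jl}$, this becomes
$$
\beta(t_1)=t_1+\sum_{j,l}h_jh_l\big(\eta_{jl}+\Phi_{jl}(\eta)\big),
$$
where the $\Phi_{jl}$ are power series over $R$ of order $\geq2$.
For $N\gg0$ we have $I^N\subset\maxid\,(h_1,\ldots,h_m)^2$, so $f=\sum h_jh_lf_{jl}$ with $f_{jl}\in\maxid\O[s]$.
By the formal Inverse Function Theorem, the system $\eta_{jl}+\Phi_{jl}(\eta)=f_{jl}$ has a solution in the maximal ideal of $R[[s]]$.
The corresponding values of the $e_j$ are invariant, and lie in the square of the maximal ideal.
Inserting them into $\beta$, we get an equivariant homomorphism $A\ra A[[s]]$ with the required effect on $t_1,\ldots,t_d$.
Its extension to $A[[s]]$ fixing $s$ is the identity on the cotangent space, and is therefore an automorphism.
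\qed

\section{Elimination of wild fixed points}
\label{Elimination of wild fixed points}

The greatest common divisor of $|G|$ and the indices of the Sylow $l$-subgroups, $l\neq p$, is a power of $p$.
So every sufficiently large power of $p$ is a sum of such numbers.
We may thus fix, once and for all, a finite $G$-set $T$ whose stabilizers have order prime to $p$, and whose cardinality
$$
q=|T|>1
$$
is a power of $p$. If $G$ is a nontrivial $p$-group, one can take $T=G$.

Let $X$ be a model. We call a nonempty finite set of closed points $Z\subset Y\smallsetminus\{y\}$ \emph{accessible} if there is an
equivariant family $\theta=(\theta_\tau)_{\tau\in T}$ in the function field $k(X)$ with the following properties:
The $\theta_\tau$ are integral over $\O_{Y,Z}$, and $\delta(\theta)\in k(Y)$ is nonzero and has order zero along each prime divisor
that contains $y$ and meets $Z$.

\begin{lemma}
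\label{accessible}
For each model $X$ there is an equivariant birational morphism of models $X'\ra X$, which is an isomorphism over a neighborhood of $x$,
such that every closed point of $Y'\smallsetminus\{y'\}$ is accessible.
\end{lemma}

\proof
Choose an affine neighborhood $V\subset Y$ of $y$ such that the action on its preimage $U\subset X$ is free outside $x$.
Write $T$ as a disjoint union of orbits $G/G_j$. An equivariant family $\theta$ of regular functions on $U$ is the same as
a regular function on the affine scheme $\coprod U/G_j$. The fiber of this scheme over a closed point $z\in V\smallsetminus\{y\}$ consists of $q$ points,
and $\delta(\theta)(z)\neq0$ if the function takes distinct values on them. Hence there are finitely many such families
whose discriminants $\delta_1,\ldots,\delta_m$ are nonzero and have no common zero on $V\smallsetminus\{y\}$.

Let $\shJ$ be the coherent fractional ideal on $Y$ that equals $\O_Y$ on $V$, and is generated by $\delta_1,\ldots,\delta_m$ on $Y\smallsetminus\{y\}$.
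Let $Y'$ be the normalized blowing-up of $\shJ$, and $X'$ be its normalization in $k(X)$. Nothing has changed over $V$.
At a closed point $z\neq y'$ of $Y'$, the invertible sheaf $\shJ\O_{Y'}$ is generated by some $\delta_i=\delta(\theta)$.
A prime divisor containing both $z$ and $y'$ meets $V$, where $\shJ$ is trivial, so $\delta_i$ has order zero along it.
The coefficients of $P_\theta$ have poles only along divisors outside $V$. Choose a function $h$ that is regular at $y'$ and $z$,
vanishes on those of these divisors that contain $z$, and has $h(y')\neq0$. Then the family $h^N\theta$, $N\gg0$ has all the required properties.
\qed

\medskip
Accessibility persists under finite coverings: Suppose $X\ra X_0$ is a finite surjective equivariant morphism of models sending $x$ to $x_0$,
and $z\in Y_0$ is accessible. Then its preimage $Z\subset Y$ is accessible, with the same family $\theta$,
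because prime divisors of $Y$ map onto prime divisors of $Y_0$.
We now come to the main construction.

\begin{proposition}
\label{elimination}
Let $X$ be a model, $Z\subset Y$ be accessible, and $t\in\maxid$. Let $\ideala\subset\O$ be an ideal such that the closure of $V(\ideala)$ in $Y$
is disjoint from $Z$. Then there is a monic polynomial $P\in\O[s]$ of degree $q$ with
$$
P\equiv s^q-t\quad\text{modulo $\ideala$}
$$
that has the following property: If $X'\ra X$ is a finite surjective equivariant morphism of normal varieties, and $P$ has a root in $k(X')^G$,
then the stabilizers of all points of $X'$ over $Z$ have order prime to $p$.
\end{proposition}

\proof
Let $\theta$ be a family as in the definition of accessibility, and $\delta=\delta(\theta)$. Then $P_\theta$ has coefficients in $\O_{Y,Z}$.
Let $\idealb\subset\O_{Y,Z}$ be the product of $\delta^2$ with the Jacobson radical. The closure of $V(\idealb)$ consists of $Z$ and
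the prime divisors meeting $Z$ on which $\delta$ vanishes, so it does not contain $y$.
Applying Lemma \ref{approximation} to each coefficient, we find a monic polynomial $P$ of degree $q$ over $\O_{Y,Z\cup\{y\}}$
that is congruent to $s^q-t$ modulo $\ideala$, and to $P_\theta$ modulo $\idealb$.

Now let $s_0\in k(X')^G$ be a root of $P$, and $\xi\in X'$ be a point over $Z$. Its stabilizer $G_\xi$ acts on the
complete local domain $B=\O_{X',\xi}^\wedge$. The elements $s_0$ and $\theta_\tau$ are integral over $\O_{Y,Z}$, hence lie in $B$.
By Lemma \ref{roots}, the roots of $P$ in $B$ form a $G_\xi$-equivariant family $(\theta'_\tau)_{\tau\in T}$ of distinct elements.
So $s_0=\theta'_\tau$ for some $\tau\in T$. Since $s_0$ is invariant, $G_\xi$ fixes $\tau$, and thus has order prime to $p$.
\qed

\medskip
This already gives the result in arbitrary dimension:

\begin{theorem}
\label{arbitrary dimension}
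For every germ $A$ there is a finite purely inseparable equivariant extension of germs $A\subset A'$, and a model $X$ of $A'$
such that all stabilizers on $X\smallsetminus\{x\}$ have order prime to $p$.
\end{theorem}

\proof
By Proposition \ref{existence models} and Lemma \ref{accessible}, there is a model $X_0$ of $A$ for which all closed points $z\neq y_0$ are accessible.
Consider the finite surjective equivariant morphisms of models $X\ra X_0$ such that $x$ is the only point over $x_0$, and
the germ of $X$ is equivariantly isomorphic to a finite purely inseparable extension of $A$.
This isomorphism is not required to be compatible with $X\ra X_0$.
Since $Y_0$ is noetherian, we may choose $X$ so that the image of $W(X)$ in $Y_0$ is minimal.
Suppose that this image contains a closed point $z$. Its preimage $Z\subset Y$ is accessible.

There is an element $t\in\maxid$ whose differential has no zero on the punctured spectrum of $\O$.
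Indeed, let $V$ be an affine neighborhood of $y$ that is smooth outside $y$, and let $f_1,\ldots,f_m$ be generators of its coordinate ring vanishing at $y$.
The pairs $(c,v)\in\AA^m\times(V\smallsetminus\{y\})$ with $\sum c_idf_i(v)=0$ form a variety of dimension $m$.
So for general $c$, the differential of $t=\sum c_if_i$ has only finitely many zeros on $V\smallsetminus\{y\}$.

Locally on the punctured spectrum, $t$ is part of a system of coordinates.
Thus Proposition \ref{perturbation} applies with $d=1$ and an $\maxid$-primary ideal $I$.
Choose $P$ by Proposition \ref{elimination}, with $\ideala=I^N$ and $N\gg0$. Writing $B=\O_{X,x}^\wedge$, we obtain an equivariant isomorphism
$$
B[s]/(P)=B[[s]]/(P)\simeq B[[s]]/(s^q-t)=B[s]/(s^q-t).
$$
The ring on the right is finite and free over $B$, so it satisfies Serre's condition $(S_2)$. It is the completion of $\O_{X,x}[s]/(s^q-t)$,
and is therefore regular outside the closed point, by the choice of $t$. Hence it is a germ, and purely inseparable over $B$.

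It follows that $\O_{X,x}[s]/(P)$ is a normal local domain. Let $X'$ be the normalization of $X$ in its field of fractions, where $G$ acts trivially on $s$.
Then $X'\ra X_0$ is again one of the morphisms under consideration. The image of $W(X')$ is contained in that of $W(X)$,
and does not contain $z$ by Proposition \ref{elimination}. This contradicts minimality, so $W(X)$ is empty.
\qed

\section{Curves through the singularity}
\label{Curves through the singularity}

From now on we suppose $n=2$. To recover the given germ exactly, we shall extract $q$-th roots from two coordinates rather than one.
The resulting ring is singular along curves, so the approximation at $y$ must hold along these curves.
By Proposition \ref{elimination}, this is possible if they avoid the wild locus.

A \emph{chart} on a model $X$ is a triple $t_1,t_2,g\in\maxid$ such that $t_1,t_2$ are coordinates outside $g$.
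Charts exist, because $\maxid$ contains a separating transcendence basis of $k(Y)$.
Let $H\subset Y$ be the union of the irreducible curves through $y$ on which $g$ vanishes. We call the chart \emph{tame} if
$$
H\cap W(X)=\varnothing.
$$
To produce tame charts, we first solve our problem on each component of $H$. The following is proved as in \cite{Katz 1986},
where the curve is the projective line; see also \cite{Bell 2017} for $p$-groups.

\begin{lemma}
\label{curves}
Let $F$ be the function field of a curve over $k$, and $\hat{F}$ be its completion at a place $v$.
Let $\hat{F}\subset\hat{E}$ be a finite Galois extension with group $D$.
Then there is a dense $D$-stable subfield $E\subset\hat{E}$ that is Galois over $F$ with group $D$,
and whose inertia groups at all places of $F$ other than $v$ have order prime to $p$.
\end{lemma}

\proof
The Sylow $p$-subgroup $S\subset D$ is normal, and its fixed field is $\hat{F}_1=\hat{F}(\pi^{1/m})$, where $\pi\in F$ is a uniformizer at $v$ and $m=[D:S]$.
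Let $C$ be the smooth projective curve with function field $F_1=F(\pi^{1/m})$, and $U\subset C$ be the complement of the unique point over $v$.
Let $\Pi$ be the Galois group over $F$ of the maximal extension of $F_1$ unramified over $U$, formed inside a separable closure of $\hat{F}$.
It is an extension of $D/S$ by $\pi_1(U)$, and its inertia groups outside $v$ have order dividing $m$.
Let $\Gamma$ be the absolute Galois group of $\hat{F}$. It suffices to show that the given surjection $\rho:\Gamma\ra D$ factors over $\Gamma\ra\Pi$.

We claim that for each finite $\FF_p[D/S]$-module $M$, the group $H^2(\Pi,M)$ vanishes and $H^1(\Pi,M)\ra H^1(\Gamma,M)$ is surjective.
Since $m$ is prime to $p$, this may be checked on the subgroups belonging to $F_1$ and $\hat{F}_1$, with $M=\FF_p$.
The group $H^2(\pi_1(U),\FF_p)$ embeds into $H^2(U,\FF_p)$, which vanishes by the Artin--Schreier sequence because $U$ is affine.
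The map on first cohomology is
$$
H^0(U,\O_U)/\wp H^0(U,\O_U)\lra\hat{F}_1/\wp\hat{F}_1,
$$
with $\wp(a)=a^p-a$. The valuation ring of $\hat{F}_1$ is contained in $\wp\hat{F}_1$, so the cokernel equals the cokernel of $\wp$ on $H^1(C,\O_C)$.
The latter is zero, because $k$ is algebraically closed. This proves the claim.

Choose subgroups $S=S_0\supset S_1\supset\ldots\supset S_l=1$ that are normal in $D$, such that each $M=S_j/S_{j+1}$ is elementary abelian with trivial action of $S$.
Suppose that $\rho$ modulo $S_j$ factors over a homomorphism $\Pi\ra D/S_j$ lifting the projection $\Pi\ra D/S$, which is clear for $j=0$.
By the vanishing of $H^2(\Pi,M)$, this homomorphism lifts to $D/S_{j+1}$. On $\Gamma$, the lift differs from $\rho$ by a $1$-cocycle with values in $M$.
This cocycle comes from $\Pi$, since its class and all coboundaries do. So we may correct the lift, and conclude by induction.
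\qed

\begin{proposition}
\label{tame chart}
Every two-dimensional germ $A$ has a model $X$ with a tame chart.
Moreover, one can arrange that $k(Y)$ contains the function field of a product of two curves of genus $\geq2$.
\end{proposition}

\proof
Start with any model and any chart $t_1,t_2,g$. Both are inherited by \'etale neighborhoods of $y$.
Pulling back \'etale neighborhoods of $0\in\AA^1$ of genus $\geq2$ along $t_1$ and $t_2$, we achieve the condition on $k(Y)$.
It is preserved in what follows, because this field will only grow.
Shrinking the \'etale neighborhood further, we may assume that the minimal primes $\idealp_1,\ldots,\idealp_m$ of $g\O$ remain prime in $R=\O^\wedge$.
Then the field $F_i=\Frac(\O/\idealp_i)$ has only one place $v_i$ centered at $y$, with completion $\hat{F}_i=\Frac(R/\idealp_iR)$.

Choose primes $\idealq_i\subset A$ over $\idealp_iR$, and let $D_i\subset G$ be their stabilizers.
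Since the action on the punctured spectrum is free, $\hat{E}_i=\Frac(A/\idealq_i)$ is Galois over $\hat{F}_i$ with group $D_i$.
Let $E_i\subset\hat{E}_i$ be a subfield as in Lemma \ref{curves}. We shall construct a new model on which the curves corresponding to the $\idealq_i$
have the function fields $E_i$.

Choose $a\in\O_{X,x}$ such that the conjugates $\theta_\sigma=\sigma(a)$, $\sigma\in G$ are pairwise distinct modulo each $\idealq_i$.
This is possible, because by freeness one merely has to avoid finitely many proper $k$-subspaces.
Then $P_\theta\in\O[s]$, and $\delta=\delta(\theta)\in\O$ lies in none of the $\idealp_i$.
For each $i$, approximate the images of the $\theta_\sigma$ in $\hat{E}_i$ by a $D_i$-equivariant family of distinct elements $\theta_{i,\sigma}\in E_i$.
To do so, approximate one member from each coset $D_i\sigma$ and take its conjugates. The polynomial
$$
P_i(s)=\prod_{\sigma\in G}(s-\theta_{i,\sigma})
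$$
has coefficients in $F_i$, its roots generate $E_i$, and it is $v_i$-adically as close to the image of $P_\theta$ as we wish.
The ring $\bar{\O}=\O/\bigcap\idealp_i$ contains the conductor of its normalization, so the ideal $\delta^2\maxid\bar{\O}$ is open in $\prod F_i$.
If the approximations are close enough, we therefore find a monic polynomial $P\in\O[s]$ of degree $|G|$ with
$$
P\equiv P_\theta\ \text{ modulo $\delta^2\maxid$}\quadand P\equiv P_i\ \text{ modulo $\idealp_i$}\quad(1\leq i\leq m).
$$

By Lemma \ref{roots}, the roots of $P$ form an equivariant family $(\theta'_\sigma)_{\sigma\in G}$ of distinct elements of $A$.
Let $L\subset\Frac(A)$ be the field they generate over $k(Y)$. It is $G$-stable, and the action on it is faithful.
Let $X'$ be the normalization of $Y$ in $L$. The integral closure of $\O$ in $L$ is contained in $A$, so the maximal ideal of $A$ defines a fixed point $x'\in X'$.
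The normal domain $\O_{X',x'}^\wedge$ is a finite extension of $R$, whence the $R$-algebra homomorphism $\O_{X',x'}^\wedge\ra A$ is injective.
Its image is a normal ring between $R$ and $A$ on which $G$ acts faithfully, and thus equals $A$ by Galois theory.
So $X'$ is a model of $A$. The morphism $Y'\ra Y$ induces an isomorphism of complete local rings at $y'$, and $t_1,t_2,g$ is a chart on $X'$.

The irreducible curves in $X'$ through $x'$ on which $g$ vanishes are the conjugates of the curves $C_i$ defined by $\idealq_i\cap\O_{X',x'}$.
Their union $C$ is the preimage of the curve $H'\subset Y'$ attached to the chart.
Since $\delta(\theta')\notin\idealp_i$, the ring generated by the $\theta'_\sigma$ over the discrete valuation ring $\O_{\idealp_i}$ is \'etale, hence normal.
Thus $k(C_i)\subset\hat{E}_i$ is generated over $F_i$ by the roots of $P_i$. In other words, $k(C_i)=E_i$.
The stabilizer of $C_i$ acts faithfully on this curve, so it is a subgroup of $\Gal(E_i/F_i)$.

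Finally, blow up the singular points of $C\smallsetminus\{x'\}$ on $X'$, and repeat this until the strict transform of $C$ is smooth outside $x'$.
These blowing-ups are equivariant. An element of $G$ that fixes a point $\neq x'$ of the strict transform stabilizes the unique component through it.
After conjugation, it lies in an inertia group of $E_i/F_i$ at a place other than $v_i$, so its order is prime to $p$.
This property survives normalization of the surface, and the resulting model has a tame chart.
\qed

\section{The case of surfaces}
\label{The case of surfaces}

We can now prove the theorem stated in the introduction.

\begin{theorem}
\label{surfaces}
Every two-dimensional germ $A$ has a model $X$ such that $X\smallsetminus\{x\}$ is smooth, and all stabilizers on it have order prime to $p$.
It can be chosen with a dominant rational map to a product of two curves of genus $\geq2$.
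\end{theorem}

\proof
Take a model as in Proposition \ref{tame chart}, and apply Lemma \ref{accessible}. The chart remains tame.
We get a model $X_0$ of $A$ for which all closed points $z\neq y_0$ are accessible, together with a chart
whose curve $H_0\subset Y_0$ is disjoint from $W(X_0)$. Let $g$ be the last member of this chart.
Consider the finite surjective equivariant morphisms of models $X\ra X_0$ satisfying the following conditions:
\begin{enumerate}
\item The point $x$ is the only point over $x_0$.
\item There is an equivariant isomorphism of rings $\O_{X,x}^\wedge\simeq A$ that induces a power of Frobenius on $k$.
\item There is a chart $t_1,t_2,g$ on $X$, with the given function $g$.
\end{enumerate}
The identity is one of them. Choose $X$ so that the image of $W(X)$ in $Y_0$ is minimal,
and suppose that this image contains a closed point $z$. Its preimage $Z\subset Y$ is accessible.
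We have $z\in W(X_0)$, hence $z\notin H_0$. The closure of $V(g)\subset\Spec(\O)$ in $Y$ maps into $H_0$, so it is disjoint from $Z$.
Thus Proposition \ref{elimination} applies with $t=t_1$ and $\ideala=(g^N)$, for any $N$. It gives a polynomial
$$
P=s^q-t_1-g^Nf,\qquad f\in\O[s].
$$
Let $\partial_1,\partial_2$ be the derivations of $\O[1/g]$ dual to $dt_1,dt_2$.
We take for $N$ a multiple of $p$ so large that $g^{N-1}\partial_1(\O)\subset\O$, and that Proposition \ref{perturbation} holds for $d=2$ and $I=(g)$.
Now form the local ring
$$
\Lambda=\O_{X,x}[s,w]/(P,\ w^q-t_2),
$$
with $G$ acting trivially on $s$ and $w$. Writing $B=\O_{X,x}^\wedge$, we get from Proposition \ref{perturbation} an equivariant isomorphism
$$
\Lambda^\wedge\simeq B[s,w]/(s^q-t_1,\ w^q-t_2).
$$
The elements $t_1,t_2$ form a $p$-basis of $k(X)$. So $\O_{X,x}[s,w]/(s^q-t_1,w^q-t_2)$ is a domain with normalization $\O_{X,x}^{1/q}$.
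Normalization commutes with completion for excellent rings, whence $\Lambda^\wedge$ is a domain whose normalization is isomorphic to $B^{1/q}$.
For the same reason, $\Lambda$ is a domain whose normalization is local, with completion equivariantly isomorphic to $B^{1/q}$.

Let $X'$ be the normalization of $X$ in $\Frac(\Lambda)$. By the above, it is a model satisfying (i).
It also satisfies (ii), because the $q$-th power map $B^{1/q}\ra B$ is an equivariant isomorphism of rings.
To verify (iii), consider the local ring $\Lambda^G=\O[s,w]/(P,w^q-t_2)$, whose normalization is $\O_{Y',y'}$.
The module of differentials of $\Lambda^G[1/g]$ over $k$ is generated by $dt_1,dt_2,ds,dw$. Modulo $ds$ and $dw$, the two equations give
$$
dt_2=0\quadand(1+g^N\partial_1f)\,dt_1=0,
$$
where $\partial_1$ is applied to the coefficients of $f$. By the choice of $N$, the factor $1+g^N\partial_1f$ is a unit in $\Lambda^G$.
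So the differentials are generated by $ds$ and $dw$. As the transcendence degree is two, these form a basis, and $\Lambda^G[1/g]$ is regular.
Consequently $\Lambda^G[1/g]=\O_{Y',y'}[1/g]$, and $s,w,g$ is a chart on $X'$.

The image of $W(X')$ in $Y_0$ is contained in that of $W(X)$. It does not contain $z$, because $P$ has the invariant root $s$.
This contradicts minimality, and we conclude that $W(X)$ is empty.

Composing the structure morphism of $X$ with a suitable automorphism of $\Spec(k)$, we make the isomorphism in (ii) linear over $k$.
The singular points other than $x$ are resolved by repeatedly blowing them up and normalizing \cite{Lipman 1978}.
This process is equivariant, and does not enlarge stabilizers. The last assertion follows from the condition on the function field in Proposition \ref{tame chart}.
\qed

\medskip
For regular germs, we obtain a complete answer to the question which actions occur with a single fixed point:

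\begin{corollary}
\label{single fixed point}
Suppose $G$ acts on $A=k[[u,v]]$, freely outside the closed point. Then $A$ has a smooth model $X$ with free action on $X\smallsetminus\{x\}$
if and only if $G$ is a $p$-group. In this case, $X$ can be chosen of general type, and $X/G$ is smooth outside one point, whose complete local ring is $A^G$.
\end{corollary}

\proof
A group of prime order $l\neq p$ cannot act on a smooth projective surface with exactly one fixed point \cite{Haution 2020}, so the condition is necessary.
Conversely, let $G$ be a $p$-group, and $X$ be as in Theorem \ref{surfaces}. Then $X$ is smooth, and the action is free outside $x$.
The rational map to the product of curves is a surjective morphism, because the target contains no rational curve.
Hence $b_1(X)\geq8$, and $X$ is not covered by curves of geometric genus $\leq1$.
By the Enriques classification \cite{Bombieri; Mumford 1977}, the first property excludes Kodaira dimension zero, and the second excludes
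Kodaira dimension $-\infty$ and one.
\qed

\begin{remark}
The proof of Theorem \ref{surfaces} depends on the dimension mainly through Proposition \ref{tame chart}.
For $n\geq3$ the divisor $H$ is no longer a curve, and the cohomological vanishing behind Lemma \ref{curves} is not available.
\end{remark}

\section{Numerical invariants}
\label{Numerical invariants}

Let $G$ be a nontrivial $p$-group acting on $A=k[[u,v]]$, freely outside the closed point, and $R=A^G$.
Choose a resolution of singularities $h$ of $\Spec(R)$ whose exceptional divisor has simple normal crossings.
This divisor is a tree of projective lines \cite{Lorenzini 2013}. Let $r$ be the number of its components, and $K$ be the \emph{canonical cycle},
that is, the exceptional $\QQ$-divisor having the same intersection numbers with the components as a canonical divisor.
The number $K^2+r$ can be read off from the weighted dual graph, and does not depend on the resolution. The \emph{geometric genus} is
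$p_g=\length R^1h_*\O$.

The action has two further invariants, which do not refer to a resolution. First, for $\sigma\neq1$ set
$$
i(\sigma)=\length A/(\sigma u-u,\ \sigma v-v).
$$
Second, choose a composition series $0=M_0\subset M_1\subset\ldots\subset M_{|G|}=k[G]$ of the regular representation. Its quotients are trivial and one-dimensional.
Let $J_j\subset R$ be the image of
$$
(A\otimes_kM_j)^G\lra(A\otimes_kM_j/M_{j-1})^G=R.
$$
This ideal has finite colength, because taking invariants is exact where the action is free. We put
$$
\lambda=\sum_{j=1}^{|G|}\length(R/J_j).
$$
If $G$ has order $p$, with generator $\sigma$, these ideals are simply $J_j=R\cap(\sigma-1)^{j-1}A$.
With Corollary \ref{single fixed point} at hand, the comparison of local and global invariants in \cite{Ito; Schroeer 2012} applies to every action:

\begin{theorem}
\label{local noether}
The invariants of the wild quotient singularity $R$ satisfy
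$$
12p_g+K^2+r=\frac{1}{|G|}\Big(12\lambda-\sum_{\sigma\neq1}i(\sigma)\Big).
$$
\end{theorem}

\proof
Let $X$ be a smooth model with free action outside $x$, and $\pi:X\ra Y$ be the quotient map.
Our resolution comes from a resolution $\tilde{Y}\ra Y$, and we compute the three terms in Noether's Formula for $\tilde{Y}$.

The sheaves $\shF_j=(\pi_*\O_X\otimes_kM_j)^G$ form a filtration of $(\pi_*\O_X\otimes_kk[G])^G\simeq\pi_*\O_X$.
The quotient $\shF_j/\shF_{j-1}$ is an ideal in $\O_Y$, which is trivial outside $y$ and has completion $J_j$ at $y$.
Thus $\chi(\O_X)=|G|\,\chi(\O_Y)-\lambda$, and
$$
\chi(\O_{\tilde{Y}})=\chi(\O_Y)-p_g=\frac{\chi(\O_X)+\lambda}{|G|}-p_g.
$$
Since $\pi$ is \'etale in codimension one, we have $K_X=\pi^*K_Y$. The canonical divisor of $\tilde{Y}$ is numerically the orthogonal sum of $K$ and the pullback of $K_Y$, so
$$
K_{\tilde{Y}}^2=\frac{K_X^2}{|G|}+K^2.
$$
The $l$-adic cohomology of $Y$ is the invariant part in the cohomology of $X$. By the Lefschetz Fixed Point Formula,
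the alternating trace of $\sigma\neq1$ on the latter is $i(\sigma)$. A tree of $r$ projective lines has Euler characteristic $r+1$, whence
$$
e(\tilde{Y})=\frac{e(X)+\sum_{\sigma\neq1}i(\sigma)}{|G|}+r.
$$
Insert these values into $12\chi(\O_{\tilde{Y}})=K_{\tilde{Y}}^2+e(\tilde{Y})$. The global terms cancel, by Noether's Formula for $X$, and the assertion remains.
\qed

\medskip
For involutions, the ideals $J_j$ can be eliminated, so the geometric genus is determined by the weighted dual graph and the length of the fixed scheme:

\begin{corollary}
\label{involutions}
Suppose $p=2$, and that $G=\{1,\sigma\}$ has order two. Then
$$
12p_g+K^2+r=i(\sigma).
$$
\end{corollary}

\proof
By Artin's classification \cite{Artin 1975}, one may choose $u,v$ so that $\sigma u=u+a$ and $\sigma v=v+b$,
where $a,b$ is a system of parameters in the subring $R_0=k[[u\,\sigma u,\ v\,\sigma v]]$.
Moreover, $A$ has the basis $1,u,v,uv$ over $R_0$, and $R$ has the basis $1,z$ with $z=ub+va$.
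Let $\mu$ be the length of $R_0/(a,b)$. Then $i(\sigma)=4\mu$.
Applying $\sigma-1$ to the basis of $A$, we get the elements $0,a,b,z+ab$, which generate $J_2$ over $R_0$.
So $R/J_2=R_0/(a,b)$. As $J_1=R$, we have $\lambda=\mu$, and the right hand side in Theorem \ref{local noether} equals $(12\mu-4\mu)/2=i(\sigma)$.
\qed

\begin{remark}
For the singularities of Ito and Schr\"oer with $q=p$, one has $i(\sigma)=p^2$ and $r=p^2$ and $K^2=-p(p-2)^2$.
By Theorem \ref{local noether}, their value $p_g=p(p-1)(p-2)/6$ is equivalent to $\lambda=p^2(p^2-1)/12$.
For $p=2$ the singularity is the rational double point $D_4^1$, and both sides in Corollary \ref{involutions} equal four.
\end{remark}

\begin{remark}
Serre's Artin character $a_G$ is defined by $a_G(\sigma)=-i(\sigma)$ for $\sigma\neq1$, and $a_G(1)=\sum_{\sigma\neq1}i(\sigma)$.
The proof of Theorem \ref{local noether} shows that it is the character of the virtual representation
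$$
e(Y)\,[\QQ_l[G]]-\sum_j(-1)^j[H^j(X,\QQ_l)],\qquad l\neq p.
$$
That $a_G$ is the character of an $l$-adic representation is known \cite{KSS 1988}, \cite{Abe 2024}.
The formula gives, for $p$-groups, the two-dimensional counterpart of the global construction in \cite{Katz 1986}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe 2024}
T.\ Abe:
On the Serre conjecture for Artin characters in the geometric case.
Preprint, arXiv:2405.19601.

\bibitem{Abhyankar 1957}
S.\ Abhyankar:
Coverings of algebraic curves.
Amer.\ J.\ Math.\ 79 (1957), 825--856.

\bibitem{Artin 1969}
M.\ Artin:
Algebraic approximation of structures over complete local rings.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 36 (1969), 23--58.

\bibitem{Artin 1975}
M.\ Artin:
Wildly ramified $\ZZ/2$ actions in dimension two.
Proc.\ Amer.\ Math.\ Soc.\ 52 (1975), 60--64.

\bibitem{Bell 2017}
R.\ Bell:
Local-to-global extensions to wildly ramified covers of curves.
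Preprint, arXiv:1710.09067.

\bibitem{BCPS 2017}
F.\ Bleher, T.\ Chinburg, B.\ Poonen, P.\ Symonds:
Automorphisms of Harbater--Katz--Gabber curves.
Math.\ Ann.\ 368 (2017), 811--836.

\bibitem{Bombieri; Mumford 1977}
E.\ Bombieri, D.\ Mumford:
Enriques' classification of surfaces in char.\ $p$, II.
In: Complex analysis and algebraic geometry, pp.\ 23--42. Iwanami Shoten, Tokyo, 1977.

\bibitem{CGH 2011}
T.\ Chinburg, R.\ Guralnick, D.\ Harbater:
The local lifting problem for actions of finite groups on curves.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 44 (2011), 537--605.

\bibitem{Elkik 1973}
R.\ Elkik:
Solutions d'\'equations \`a coefficients dans un anneau hens\'elien.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 6 (1973), 553--603.

\bibitem{Harbater 1980}
D.\ Harbater:
Moduli of $p$-covers of curves.
Comm.\ Algebra 8 (1980), 1095--1122.

\bibitem{Haution 2020}
O.\ Haution:
Diagonalisable $p$-groups cannot fix exactly one point on projective varieties.
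arXiv:1612.07663.

\bibitem{Ito; Schroeer 2012}
H.\ Ito, S.\ Schr\"oer:
Wildly ramified actions and surfaces of general type arising from Artin--Schreier curves.
arXiv:1103.0088.

\bibitem{Ito; Schroeer 2015}
H.\ Ito, S.\ Schr\"oer:
Wild quotient surface singularities whose dual graphs are not star-shaped.
Asian J.\ Math.\ 19 (2015), 951--986.

\bibitem{KSS 1988}
K.\ Kato, S.\ Saito, T.\ Saito:
Artin characters for algebraic surfaces.
Amer.\ J.\ Math.\ 110 (1988), 49--75.

\bibitem{Katz 1986}
N.\ Katz:
Local-to-global extensions of representations of fundamental groups.
Ann.\ Inst.\ Fourier 36 (1986), no.\ 4, 69--106.

\bibitem{Kedlaya 2005}
K.\ Kedlaya:
More \'etale covers of affine spaces in positive characteristic.
J.\ Algebraic Geom.\ 14 (2005), 187--192.

\bibitem{Laufer 1977}
H.\ Laufer:
On $\mu$ for surface singularities.
Proc.\ Sympos.\ Pure Math.\ 30, Part 1 (1977), 45--49.

\bibitem{Lipman 1978}
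J.\ Lipman:
Desingularization of two-dimensional schemes.
Ann.\ of Math.\ 107 (1978), 151--207.

\bibitem{Lorenzini 2013}
D.\ Lorenzini:
Wild quotient singularities of surfaces.
Math.\ Z.\ 275 (2013), 211--232.

\bibitem{Lorenzini 2018}
D.\ Lorenzini:
Wild quotients of products of curves.
Eur.\ J.\ Math.\ 4 (2018), 525--554.

\bibitem{Lorenzini; Schroeer 2020}
D.\ Lorenzini, S.\ Schr\"oer:
Moderately ramified actions in positive characteristic.
Math.\ Z.\ 295 (2020), 1095--1142.

\bibitem{Mitsui 2021}
K.\ Mitsui:
Quotient singularities of products of two curves.
Ann.\ Inst.\ Fourier 71 (2021), 1493--1534.

\bibitem{Peskin 1983}
B.\ Peskin:
Quotient-singularities and wild $p$-cyclic actions.
J.\ Algebra 81 (1983), 72--99.

\bibitem{Tougeron 1968}
J.-C.\ Tougeron:
Id\'eaux de fonctions diff\'erentiables I.
Ann.\ Inst.\ Fourier 18 (1968), no.\ 1, 177--240.

\end{thebibliography}

\end{document}
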